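\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\MC}{\mathcal{M}^{\C}}
\newcommand{\RC}{\mathcal{R}^{\C}}
\newcommand{\RS}{\mathcal{R}_*}

\title{Multiplicity, formal class and $\eps$-neighborhoods of orbits:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

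\section*{Summary}

The main theorems of M.~Resman's thesis recover two things from the $\eps$-neighborhoods of a single orbit: the multiplicity of a fixed point on the line, and the formal class of a complex parabolic germ. We give short proofs of both results. On the line, one integral estimate and the mean value theorem suffice. In the plane, the area and the first moment of the $\eps$-neighborhood are exact integrals of two counting functions, and one application of the implicit function theorem develops both functions.

The classification theorem cannot be proved exactly as printed, because its residual content is not a formal invariant. We give a counterexample. We then prove the theorem for the same germs and orbits with a corrected residual content, which agrees with the original one on normal forms.

\medskip
\noindent\textbf{Keywords}: $\eps$-neighborhoods, box dimension, Minkowski content, multiplicity, parabolic germs, formal classification, counting function

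\section{Introduction}

\subsection{Motivation}

The more degenerate a fixed point is, the more slowly orbits approach it, and the larger their $\eps$-neighborhoods are. Elezovi\'c, \v Zupanovi\'c and \v Zubrini\'c \cite{EZZ} made this precise for differentiable maps of the line by means of the box dimension. The thesis of Resman \cite{T} extends their result in two directions. Theorems 2.2 and 2.3 of \cite{T}, obtained with Marde\v si\'c and \v Zupanovi\'c \cite{MRZ}, treat maps that are not differentiable at the fixed point. Theorems 3.1--3.3 of \cite{T}, which also appear in \cite{R1}, treat complex parabolic germs. They relate the formal invariants to the box dimension, the directed Minkowski content and a residual content of one orbit.

The proofs in \cite{T} follow Tricot \cite{Tr} and cut the neighborhood into a tail and a nucleus. In the complex case they take seven lemmas and six propositions. The points of the orbit, their distances and the index of the cut are developed term by term. The area and the center of mass are then computed for each of the two parts. Finally, the coefficients are followed through the normalizing changes of variables.

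Later work deals with orbits on the line \cite{MRRZ,MRR} or with analytic invariants \cite{R2,KMRR}. We know of no other proof of the planar theorem. Several of our tools come from these papers. Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} compute lengths of neighborhoods through the Fatou coordinate. Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{KMRR} write the length as an integral of the function that counts gaps, as is customary for fractal strings \cite{LP}. They also use the coordinate in which $f-\mathrm{id}$ is a monomial. The link between the first moment and the equation $\Phi\circ f-\Phi=\mathrm{id}$ is due to Resman \cite{T,R2}. Our inclusion--exclusion identity is an elementary case of the discrete tube identities of Naiman and Wynn \cite{NW}. What we add is the planar integral formula of Lemma~\ref{tube} and the direct computation of its integrands in Lemma~\ref{count}.

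\subsection{Overview}

Section~\ref{line} proves the results on the line under their original hypotheses. Section~\ref{plane} is independent of it. The two lemmas give the development in Theorem~\ref{dev}, and the classification, Theorems~\ref{standard} and \ref{extended}, is read off from it. The proof is complete at the end of Subsection~\ref{bij}. It uses no tail or nucleus, no term-by-term development of the orbit, and no reduction to a normal form.

Subsection~\ref{compare} compares the result with \cite{T}. It derives the development of the directed area stated there and shows why the residual content has to be corrected. All references to \cite{T} are to its arXiv version.

\subsection{Main definitions and notations}

For a bounded set $S$, let $S_\eps=\{x: d(x,S)\le\eps\}$. We write $|\cdot|$ for length and $A(\cdot)$ for area. The \emph{complex measure} and the \emph{directed area} of $U\subset\C$ are
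\[
\widetilde A(U)=\int_U z\,dA,\qquad A^{\C}(U)=A(U)\,\frac{\widetilde A(U)}{|\widetilde A(U)|}.
\]
Thus $\widetilde A/A$ is the center of mass. If $A^\C(S_\eps)/\eps^{2-d}$ has a finite nonzero limit $\MC$ as $\eps\to0$, then $d=\dim_B S$ is the \emph{box dimension}, $\MC$ is the \emph{directed Minkowski content}, and $\mathcal M=|\MC|$ is the \emph{Minkowski content}. We write $F\simeq G$ if $F/G$ stays between two positive constants.

\section{Multiplicity of fixed points on the real line}\label{line}

\subsection{Main results}

Let $f\in C[0,\delta)\cap C^1(0,\delta)$ be positive on $(0,\delta)$, with $f(0)=0$ and $f'(x)\to0$ as $x\to0$. Assume that $xf'(x)/f(x)\ge m>1$ near $0$. Let $S=\{x_n\}$ be an orbit of $\mathrm{id}-f$, with $x_0>0$ small.

\begin{theorem}[Length of the neighborhoods; Theorem 2.2 in \cite{T}]\label{length}
For small $\eps>0$,
\[
f^{-1}(\eps)\le|S_\eps|\le\frac{2m}{m-1}\,f^{-1}(\eps).
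\]
\end{theorem}

Suppose now that $f=\alpha_0u_0+\dots+\alpha_ru_r+o(u_r)$. Here the $u_i$ are continuous on $[0,\delta)$, $u_{i+1}=o(u_i)$, and $u_1,\dots,u_r$ are positive and strictly increasing on $(0,\delta)$. This covers the developments in Chebyshev scales of \cite{T}, where the $\alpha_i$ are the generalized derivatives of $f$ at $0$. The lower \emph{critical Minkowski order} of $S$ is the largest $i\in\{1,\dots,r\}$ with $\liminf_{\eps\to0}|S_\eps|/u_i^{-1}(\eps)>0$. The upper order is defined with $\limsup$.

\begin{theorem}[Critical Minkowski order; Theorem 2.3 in \cite{T}]\label{order}
Assume also that $xf'(x)/f(x)\le M$ near $0$. For $1\le k<r$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha_0=\dots=\alpha_{k-1}=0$ and $\alpha_k>0$;
\item[(ii)] $|S_\eps|\simeq u_k^{-1}(\eps)$;
\item[(iii)] both critical Minkowski orders of $S$ equal $k$.
\end{enumerate}
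\end{theorem}

\begin{remark}[Multiplicity]
The interpretation of $k$ as a multiplicity does not involve orbits, and \cite{T} takes it from the theory of Chebyshev systems \cite[Lemma 1.2.2]{Ma}, \cite[Theorem 21]{Ro}. Let $f=f_{\lambda_0}$ lie in a family with a uniform development in Chebyshev scales, with coefficients $\alpha_i(\lambda)$. Under (i), at most $k$ fixed points bifurcate from $0$. The bound is attained if $(\alpha_0,\dots,\alpha_{k-1})$ is a submersion at $\lambda_0$.
\end{remark}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{length}]
We may assume that $0<f'\le\frac12$. Then $f(x)\le x/2$, the orbit decreases to $0$, and the gap $[x_{n+1},x_n]$ has length $f(x_n)\le2f(x_{n+1})$. Put $y=f^{-1}(\eps)$. A gap that meets $(0,y]$ has length at most $2\eps$, so $(0,y]\subset S_\eps$.

For the upper bound, note that $2\eps\le y$ and that $f(x)\ge\eps(x/y)^m$ for $x\ge y$. Since $f\le f(x_n)$ on the $n$-th gap,
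\begin{align*}
|S_\eps|=2\eps+\sum_n\min\{f(x_n),2\eps\}
&\le2\eps+\int_0^{x_0}\min\Big\{1,\frac{2\eps}{f(x)}\Big\}\,dx\\
&\le2y+2\int_y^\infty\Big(\frac yx\Big)^mdx=\frac{2my}{m-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
For $i\ge1$, put $x=u_i^{-1}(\eps)$ and $y=f^{-1}(\eps)$. The mean value theorem, applied to $\log f$ as a function of $\log x$, gives
\[
\frac{u_i(x)}{f(x)}=\frac{f(y)}{f(x)}=\Big(\frac yx\Big)^{\xi}\quad\text{for some }\xi\in[m,M].
\]
By Theorem~\ref{length}, $y/x\simeq|S_\eps|/u_i^{-1}(\eps)$. Let $l$ be the first index with $\alpha_l\ne0$, or $l=r+1$ if there is none. Then $|S_\eps|/u_i^{-1}(\eps)$ tends to $\infty$ for $i<l$, is $\simeq1$ for $i=l$, and tends to $0$ for $i>l$. Since $f>0$, each of (i)--(iii) says that $l=k$.
\end{proof}

\section{Formal classification of parabolic germs}\label{plane}

Consider a holomorphic germ
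\[
f(z)=z+v(z),\qquad v(z)=a_1z^{k+1}+a_2z^{k+2}+\cdots,\qquad a=|a_1|>0.
\]
Let $S=\{z_n\}$ be an \emph{attracting orbit}, that is, $z_{n+1}=f(z_n)$ and $0\ne z_n\to0$. We use two classical facts.

First, $n^{1/k}z_n\to(ka)^{-1/k}\nu$, where the \emph{attracting direction} $\nu$ is one of the $k$ roots of $a_1\nu^k=-a$. Every root occurs for some orbit \cite[\S10]{Mi}.

Second, a formal change of variables tangent to the identity conjugates $f$ to
\[
z+a_1z^{k+1}+a_1^2\Big(\frac{k+1}2-\frac{\lambda}{2\pi i}\Big)z^{2k+1}
\]
for a unique $\lambda\in\C$, and it preserves $\Res_0(1/v)$; see \cite[Proposition 1.3.1]{Lo} and \cite[\S12]{Mi}. The pair $(k,\lambda)$ is the \emph{standard formal type} of $f$, and $(k,a_1,\lambda)$ is its \emph{extended formal type}. We put
\[
b=\frac{\lambda}{2\pi i}=\frac{k+1}2+\Res_0\frac1v,\qquad c=\Res_0\frac zv .
\]
As in \cite{T}, we assume $k\ge2$ and treat $k=1$ separately, in Remark~\ref{one}.

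\subsection{Asymptotic development for $\eps$-neighborhoods of orbits}

Put $\sigma=(2\eps/a)^{1/(k+1)}$ and, for $j\ge-k$,
\[
B_j=4\int_0^1t^{\frac j{k+1}}\sqrt{1-t^2}\,dt
=\sqrt\pi\,\frac{\Gamma\big(\frac12+\frac j{2k+2}\big)}{\Gamma\big(2+\frac j{2k+2}\big)}.
\]
In particular, $B_0=\pi$.

\begin{theorem}[Development of the area and of the complex measure]\label{dev}
There are a real polynomial $\alpha(\sigma)=\sum_{j<k}\alpha_j\sigma^j$ and a complex polynomial $\mu(\sigma)=\sum_{j<k}\mu_j\sigma^j$ such that, as $\eps\to0$,
\begin{align}
A(S_\eps)&=\eps^2\sigma^{-k}\big[\alpha(\sigma)+\pi\re b\ \sigma^k\log\sigma+O(\sigma^k)\big],\label{A}\\
\widetilde A(S_\eps)&=\eps^2\sigma^{1-k}\big[\mu(\sigma)+\pi c\,\sigma^{k-1}\log\sigma-i\nu B_1\im b\ \sigma^k\log\sigma+O(\sigma^k)\big].\label{M}
\end{align}
Their constant terms are
\[
\alpha_0=\frac{B_{-k}}{ka},\qquad\mu_0=\frac{\nu B_{1-k}}{(k-1)a}.
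\]
With the exception of $\mu_{k-1}$, the coefficients $\alpha_j,\mu_j$ with $j\ge1$ depend only on $k,\nu,a_1,\dots,a_{j+1}$, and they vanish if $a_2=\dots=a_{j+1}=0$.
\end{theorem}

\subsection{Proof of the asymptotic development}

Replacing $f$ by $\bar\nu f(\nu z)$ preserves $A$ and $b$, and multiplies $\widetilde A$ and $c$ by $\bar\nu$. We may therefore assume that $\nu=1$ and $a_1=-a$. Let $d_n=|v(z_n)|$ be the length of the $n$-th gap and $\zeta_n=(z_n+z_{n+1})/2$ its midpoint. The two \emph{counting functions} are
\[
N(r)=\sum_{d_n>r}1,\qquad P(r)=\sum_{d_n>r}\zeta_n .
\]
Lemma~\ref{count} develops them, and Lemma~\ref{tube} expresses $A$ and $\widetilde A$ through them. Both lemmas use the relation
\begin{equation}\label{ratio}
\frac{v(z_{n+1})}{v(z_n)}=1+v'(z_n)+O(z_n^{2k})=1-(k+1)az_n^k+O(z_n^{k+1}).
\end{equation}

\begin{lemma}[Development of the counting functions]\label{count}
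Put $\rho=(r/a)^{1/(k+1)}$. There are convergent power series $p$ and $q$, with $p$ real, $p(0)=\frac1{ka}$ and $q(0)=\frac1{(k-1)a}$, such that, as $r\to0$,
\begin{align*}
N(r)&=\rho^{-k}p(\rho)+\re b\,\log\rho+O(1),\\
P(r)&=\rho^{1-k}q(\rho)+c\log\rho-i\im b\ \rho\log\rho+O(\rho).
\end{align*}
Moreover, $\arg z_n=O(|z_n|+|z_n|^k\log n)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Summation along the orbit.} On a small half-disc $\re z>0$, take primitives
\[
\Psi'=\frac1v+\frac{k+1}{2z},\qquad\Phi'=\frac zv .
\]
For large $n$, Taylor's formula at $z=z_n$ gives
\begin{align*}
\Psi(z_{n+1})-\Psi(z_n)&=1+\frac{(k+1)v}{2z}-\frac{v'}2+O(z^{2k})=1+O(z_n^{k+1}),\\
\Phi(z_{n+1})-\Phi(z_n)&=z+O(z^{k+1})=\zeta_n+O(z_n^{k+1}).
\end{align*}
We have $\sum_{l\ge n}|z_l|^{k+1}=O(n^{-1/k})=O(|z_n|)$. With a suitable additive constant in $\Phi$, it follows that
\begin{equation}\label{sums}
n=\Psi(z_n)+O(1),\qquad\sum_{l<n}\zeta_l=\Phi(z_n)+O(z_n).
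\end{equation}

\emph{Step 2. Position of the orbit.} Let $w=z+O(z^2)$ be the holomorphic coordinate in which $v=-aw^{k+1}$. From now on we regard $\Psi$ and $\Phi$ as functions of $w$. Their differentials have residues $b$ and $c$, so
\[
\Psi=w^{-k}\psi(w)+b\log w,\qquad\Phi=w^{1-k}\varphi(w)+c\log w,
\]
with $\psi,\varphi$ holomorphic at $0$, $\psi(0)=\frac1{ka}$ and $\varphi(0)=\frac1{(k-1)a}$. Write $w_n=w(z_n)=\rho_ne^{i\theta_n}$. Then $d_n=a\rho_n^{k+1}$ and $\theta_n\to0$.

Let $E(\rho,\theta)=\im\big(e^{-ik\theta}\psi(\rho e^{i\theta})\big)$. Since $n$ is real, \eqref{sums} gives
\[
E(\rho_n,\theta_n)=-\im b\ \rho_n^k\log\rho_n+O(\rho_n^k).
\]
The function $E$ is real analytic, with $E(0,0)=0$ and $\partial_\theta E(0,0)=-1/a$. By the implicit function theorem, the solution of $E(\rho,\theta)=s$ near the origin is $\theta=\vartheta(\rho)-as+O(\rho|s|+s^2)$, where $\vartheta$ is analytic and $\vartheta(0)=0$. Hence
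\begin{equation}\label{angle}
\theta_n=\vartheta(\rho_n)+a\im b\ \rho_n^k\log\rho_n+O(\rho_n^k).
\end{equation}
This proves the claim about $\arg z_n$.

\emph{Step 3. Evaluation at $n=N(r)$.} By \eqref{ratio}, the positive sequence $d_n$ is eventually decreasing. For small $r$, the gaps longer than $r$ are thus exactly those with index less than $n=N(r)$. Then $\rho_n\le\rho<\rho_{n-1}$, so $\rho_n=\rho\,(1+O(\rho^k))$, again by \eqref{ratio}. Now \eqref{angle} reads
\[
w_n=\gamma e^{\eta},\qquad\gamma=\rho e^{i\vartheta(\rho)},\qquad\eta=ia\im b\ \rho^k\log\rho+O(\rho^k).
\]
On the arc $\gamma e^{t\eta}$, $0\le t\le1$, the derivatives of $\Psi$ and $\Phi$ with respect to $\log w$ are $-\rho^{-k}/a$ and $-\rho^{1-k}/a$, up to factors $1+O(\rho\log\rho)$. So \eqref{sums} becomes
\[
N(r)=\Psi(\gamma)-i\im b\,\log\rho+O(1),\qquad
P(r)=\Phi(\gamma)-i\im b\ \rho\log\rho+O(\rho).
\]
This is the statement, with $p=e^{-ik\vartheta}\psi(\gamma)$ and $q=e^{i(1-k)\vartheta}\varphi(\gamma)$. The series $p$ is real because $E(\rho,\vartheta(\rho))=0$.
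\end{proof}

\begin{lemma}[Integral formula]\label{tube}
For all small $\eps>0$,
\begin{align*}
A(S_\eps)&=\pi\eps^2+\int_0^{2\eps}N(r)\sqrt{4\eps^2-r^2}\,dr,\\
\widetilde A(S_\eps)&=\frac{\pi\eps^2z_0}2+\int_0^{2\eps}P(r)\sqrt{4\eps^2-r^2}\,dr .
\end{align*}
\end{lemma}

\begin{proof}
Let $e_n=v(z_n)/d_n$ be the direction of the $n$-th gap. Since $k\ge2$, Lemma~\ref{count} gives $\arg z_n=O(|z_n|)$. Taking arguments in \eqref{ratio}, we find a constant $C$ such that $|e_{n+1}-e_n|\le Cd_n$ for all $n$.

Let $D_n$ be the closed disc of radius $\eps$ around $z_n$. We claim that, for small $\eps$, the discs containing any given point $x$ have consecutive indices. If not, there are $h<j<l$ such that $x\in D_h\cap D_l$ and $|z_n-x|$ attains its maximum over $h\le n\le l$ at $n=j$. Put $y=z_j-x$. Squaring the inequalities $|y+d_je_j|\le|y|$ and $|y-d_{j-1}e_{j-1}|\le|y|$, we get
\begin{equation}\label{turn}
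d_{j-1}+d_j\le2\re\big(\bar y\,(e_{j-1}-e_j)\big)\le2C|y|\,d_{j-1}.
\end{equation}
Hence $|y|\ge1/(2C)$. On the other hand, the points of the orbit are distinct and isolated. So $|z_h-z_l|\le2\eps$ forces $h\to\infty$ as $\eps\to0$, uniformly in $x$. Then $|y|\le\eps+|z_h|+|z_j|\to0$, a contradiction.

By the claim, for every $L$,
\[
\mathbf 1_{D_0\cup\dots\cup D_L}=\sum_{n\le L}\mathbf 1_{D_n}-\sum_{n<L}\mathbf 1_{D_n\cap D_{n+1}}.
\]
The lens $D_n\cap D_{n+1}$ is symmetric about $\zeta_n$. It is empty or consists of two circular segments, and its area is $\pi\eps^2-W_n$, where
\[
W_n=\int_0^{\min\{d_n,2\eps\}}\sqrt{4\eps^2-r^2}\,dr\le2\eps d_n .
\]
The area and the complex measure of $D_0\cup\dots\cup D_L$ are therefore
\begin{equation}\label{finite}
\pi\eps^2+\sum_{n<L}W_n\qquad\text{and}\qquad\pi\eps^2\,\frac{z_0+z_L}2+\sum_{n<L}\zeta_nW_n .
\end{equation}
The set $S_\eps$ differs from $\bigcup_nD_n$ by at most a subset of the circle $|z|=\eps$. Let $L\to\infty$ and exchange sum and integral, which is allowed since $\sum d_n<\infty$.
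\end{proof}

\begin{proof}[Proof of Theorem~\ref{dev}]
Insert Lemma~\ref{count} into Lemma~\ref{tube} and substitute $r=2\eps t$, so that $\rho=\sigma t^{1/(k+1)}$. Integration against $\sqrt{4\eps^2-r^2}\,dr$ acts by
\[
\rho^j\mapsto B_j\eps^2\sigma^j,\qquad
\rho^j\log\rho\mapsto\eps^2\sigma^j(B_j\log\sigma+\mathrm{const}),\qquad
O(\rho^j)\mapsto O(\eps^2\sigma^j).
\]
This gives \eqref{A} and \eqref{M}. If $p_j,q_j$ are the coefficients of $p,q$, then $\alpha_j=B_{j-k}\,p_j$ for $j\le k-1$ and $\mu_j=B_{j+1-k}\,q_j$ for $j\le k-2$. In these respective ranges, the $j$-jets of $\psi,\vartheta,p$ and of $\varphi,q$ involve only $a_1,\dots,a_{j+1}$. These jets are constant when $v=-az^{k+1}$, which proves the last assertion.
\end{proof}

\begin{remark}[The boundary case $k=1$]\label{one}
Formulas \eqref{A} and \eqref{M} also hold for $k=1$, apart from the value of $\mu_0$. Since now $c=1/a_1$, their three logarithmic terms determine $a_1$ and $\lambda$.

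Indeed, the proof of Lemma~\ref{count} is unchanged, apart from the value of $q(0)=\varphi(0)$. In Lemma~\ref{tube}, keep only the discs with $n\le L=\lceil\eps^{-2}\rceil$. For these, \eqref{turn} holds with $C=O(\log L)$. Since $e_n\to-1$, we have $|y|\le\eps+\sum_{h\le n<l}d_n\le\eps+2|z_h-z_l|\le5\eps$. This is again a contradiction, so \eqref{finite} holds. The remaining discs have centers within $O(\eps^2)$ of $z_L$, and $\sum_{n\ge L}W_n=O(\eps^3)$. Thus Lemma~\ref{tube} holds up to $O(\eps^3)$, which is enough.
\end{remark}

\subsection{Bijective correspondence between formal invariants and fractal properties of orbits}\label{bij}

By Theorem~\ref{dev}, the area carries $\re b$ and the complex measure carries $\im b$. We combine the two coefficients into one number.

\begin{definition}[Corrected residual content]
Let $R_0$ be the coefficient of $\eps^2\log\eps$ in $A(S_\eps)$, and $R_1$ the coefficient of $\eps^{2+\frac1{k+1}}\log\eps$ in $\widetilde A(S_\eps)$. Let $\tau\eps^{\frac1{k+1}}$ be the leading term of the distance from $0$ to the center of mass of $S_\eps$. We put
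\[
\RS=\frac{\MC}{\mathcal M}\,R_0+\frac{R_1}{\tau}.
\]
\end{definition}

Let $\kappa=\dfrac{k-1}k\cdot\dfrac{B_1B_{-k}}{B_{1-k}}$. This positive number depends only on $k$.

\begin{theorem}[Standard formal type from one orbit]\label{standard}
The triple $(\dim_BS,\MC,\RS)$ of any attracting orbit determines the standard formal type of $f$:
\begin{equation}\label{lambda}
k=\frac{\dim_BS}{1-\dim_BS},\qquad
\lambda=2(k+1)\Big(i\re\frac{\RS}{\nu}+\frac\pi\kappa\im\frac{\RS}{\nu}\Big),\quad\text{where }\nu=\frac{\MC}{\mathcal M}.
\end{equation}
\end{theorem}

\begin{theorem}[Extended formal type from one orbit]\label{extended}
The triple $(\dim_BS,\MC,\RS)$ depends only on the extended formal type $(k,a_1,\lambda)$ and on the attracting direction $\nu$, and this correspondence is bijective. Its inverse is given by \eqref{lambda} and
\begin{equation}\label{a1}
a_1=-\frac2{\mathcal M\,(\MC)^k}\Big(\frac{B_{-k}}{2k}\Big)^{k+1}.
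\end{equation}
A change of attracting direction multiplies $\MC$ and $\RS$ by the same $k$-th root of unity.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{standard} and \ref{extended}]
We have $\log\sigma=\frac{\log\eps}{k+1}+\mathrm{const}$, $\ \tau\eps^{1/(k+1)}=\sigma|\mu_0|/\alpha_0$ and $\kappa=B_1\alpha_0/|\mu_0|$. So \eqref{A} and \eqref{M} give
\begin{equation}\label{triple}
\dim_BS=\frac k{k+1},\qquad
\MC=\nu\,\frac{B_{-k}}{2k}\Big(\frac2a\Big)^{\frac1{k+1}},\qquad
\RS=\nu\,\frac{\pi\re b-i\kappa\im b}{k+1}.
\end{equation}
Solving for $k$, $\nu$, $a_1=-a\nu^{-k}$ and $\lambda=2\pi ib$ gives \eqref{lambda} and \eqref{a1}.
\end{proof}

\subsection{The directed area and the original residual content}\label{compare}

In \cite{T}, the residual content $\RC$ is the coefficient of $\eps^2\log\eps$ in the directed area. The division by $|\widetilde A|$ adds products of earlier coefficients to this one. The next statement is the corrected form of \cite[Theorem 3.1]{T}.

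\begin{proposition}[Development of the directed area]\label{directed}
Let $k\ge3$, or let $k=2$ and $a_2=0$. Then
\begin{equation}\label{AC}
A^\C(S_\eps)=\sum_{j=1}^{k-1}K_j\eps^{1+\frac j{k+1}}+(K_k\log\eps+H)\,\eps^{1+\frac k{k+1}}+\RC\eps^2\log\eps+O(\eps^2).
\end{equation}
Here $K_1=\MC$. For $2\le j\le k$, the coefficient $K_j$ depends only on $k,\nu,a_1,\dots,a_j$, and it vanishes if $a_2=\dots=a_j=0$. Moreover,
\begin{equation}\label{defect}
\RC=\RS+\frac{G'(0)}{k+1},\qquad\text{where }\ G(\sigma)=i\pi\,\frac{\alpha\mu}{|\mu|}\,\im\frac c\mu .
\end{equation}
The number $G'(0)$ depends only on $k,\nu,a_1,\dots,a_k$, and it vanishes if $a_2=0$. In particular, $\RC=\RS$ for normal forms.
\end{proposition}

\begin{proof}
Write the bracket in \eqref{M} as $\mu\,(1+X)$. If $k=2$, then $c=-a_2/a_1^2=0$. So in both cases $X^2=O(\sigma^k)$, and
\[
\frac{\widetilde A}{|\widetilde A|}=\frac{\mu}{|\mu|}\big(1+i\im X+O(\sigma^k)\big).
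\]
Multiplying by \eqref{A} and using \eqref{triple}, we obtain
\[
A^\C(S_\eps)=\eps^2\sigma^{-k}\Big[\frac{\alpha\mu}{|\mu|}+G(\sigma)\,\sigma^{k-1}\log\sigma+(k+1)\RS\,\sigma^k\log\sigma+O(\sigma^k)\Big].
\]
It remains to expand the real analytic functions $\alpha\mu/|\mu|$ and $G$ at $\sigma=0$, and to apply the last assertion of Theorem~\ref{dev}.
\end{proof}

The extra term in \eqref{defect} can itself be read from \eqref{AC}.

\begin{proposition}[The directed area suffices for $k\ge3$]\label{suffices}
If $k\ge3$, the development \eqref{AC} determines the extended formal type.
\end{proposition}

\begin{proof}
Take two germs whose orbits have the same development. By \eqref{triple} they share $k$, $a_1$ and $\nu$, and we may assume $\nu=1$. Suppose that they share $a_1,\dots,a_j$, where $1\le j\le k-1$, and that their coefficients $a_{j+1}$ differ by $(k+1)a\Delta$. We write $\delta$ for the difference between corresponding quantities. Up to higher order terms, $\delta z(w)=\Delta w^{j+1}$, and hence
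\[
\delta\psi=\frac{(j+1)\Delta}{(k-j)a}\,w^j,\qquad
\delta\vartheta=\frac{(j+1)\im\Delta}{k-j}\,\rho^j,\qquad
\delta\varphi=\frac{(j+2)\Delta}{(k-j-1)a}\,w^j .
\]
It follows that
\begin{equation}\label{variation}
\delta p_j=\frac{(j+1)\re\Delta}{(k-j)a},\qquad
\im\delta q_j=\frac{(k+1)\im\Delta}{(k-j)(k-j-1)a}.
\end{equation}
For $j=k-1$, the formulas for $\delta\varphi$ and $\delta q_j$ are replaced by $\delta c=-(k+1)\Delta/a$.

The ratio of the two directed areas is $1+O(\sigma^k)$. Comparing moduli gives $\re\Delta=0$, and comparing arguments gives $\im\Delta=0$. By induction, the germs share $a_1,\dots,a_k$. They thus share $G'(0)$ and $\RS$, and Theorem~\ref{extended} applies.
\end{proof}

\begin{example}[The content $\RC$ is not a formal invariant]
Let $k\ge3$, $t\in\{0,1\}$ and $\beta\in\C$. Consider orbits with $\nu=1$ of
\[
f_{t,\beta}(z)=z-\frac{z^{k+1}}{1+it(z+z^{k-1})+\beta z^k}.
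\]
Here $a_1=-1$, $a_2=it$, $c=-it$ and $b=\frac{k+1}2-\beta$. By \eqref{variation} with $j=1$, we have $\im\mu_1=tB_{2-k}/((k-1)(k-2))$. Therefore
\[
\re G'(0)=-\frac{\pi\alpha_0}{\mu_0^2}\,\im\mu_1\,\im c
\]
is positive for $t=1$, while $G'(0)=0$ for $t=0$. The germs $f_{0,\beta}$ and $f_{1,\beta}$ have the same extended formal type, but different $\RC$.

By \eqref{triple}, $\beta\mapsto\RS$ is a bijection of $\C$. So there is also $\beta'\ne\beta$ for which $f_{0,\beta'}$ and $f_{1,\beta}$ have the same triple $(\dim_B,\MC,\RC)$, although their invariants $\lambda$ differ. Both directions of the correspondence in \cite[Theorems 3.2 and 3.3]{T} thus fail for $\RC$.

For $k=2$, take $f(z)=z-z^3/(1+iz)$ and $\nu=1$, so that $c=-i$. By \eqref{M}, $\arg\widetilde A=-\frac\pi{\mu_0}\sigma\log\sigma+O(\sigma)$. Hence
\[
A-\re A^\C=A\,(1-\cos\arg\widetilde A)\simeq\eps^2\log^2\eps .
\]
In view of \eqref{A}, the directed area has no development of the form \eqref{AC}.
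\end{example}

\begin{remark}[The constants]
The formula for $\lambda$ in \cite{T} has a factor $\phi(k)\mathcal M$ where \eqref{lambda} has $(k+1)/\kappa$. It cannot hold even for normal forms, since a dilation of the plane changes $\mathcal M$ but preserves $\lambda$ and $\RC$. Also, the sign in \eqref{a1} differs from the printed one when $k$ is even.
\end{remark}

\section{Conclusions and perspectives}

Theorems 2.2 and 2.3 of \cite{T} reduce to one estimate and one identity. The correspondence in Theorems 3.2 and 3.3 of \cite{T} holds for all germs with $k\ge2$ once $\RC$ is replaced by $\RS$. It holds with $\RC$ itself for germs with $a_2=0$. The invariant $\lambda$ enters our proof as a residue, so no separate invariance argument is needed.

For $k=2$ and $a_2\ne0$, we read $\lambda$ from the area together with the complex measure. We do not decide whether the directed area alone suffices in that case. The questions on analytic classification in \cite[Chapter 4]{T} are not considered here; see \cite{KMRR} for later progress.

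\end{document}
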